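\documentclass[12pt]{amsart}
\usepackage[left=1in, right=1in]{geometry}
\usepackage{amssymb}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hel}{{\mathsf H}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Uniqueness for thin-film type equations]{Uniqueness of weak solutions for a family of
thin-film type equations using a generalized Hellinger distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness of nonnegative weak solutions to the degenerate fourth-order equations
$\pa_tu=-\dv(u\nabla(u^{\alpha-1}\Delta u^\alpha))$ studied by Matthes, McCann and Savar\'e.
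The result holds for $1/2<\alpha\leq3/4$ in every space dimension, and up to $\alpha=5/6$ on
the line. These equations have moving free boundaries, and we impose no condition on the size
of the data or on the shape of their support. The proof rests on the monotonicity of the
equation in the variable $u^\alpha$, which makes the flow contractive in a generalized
Hellinger distance. It follows that the minimizing movement scheme converges without
extraction of subsequences, and that solutions are bounded and continuous at positive times
in dimensions up to three.
\end{abstract}

\maketitle

\section{Introduction}
Fourth-order parabolic equations for a nonnegative density describe quite different physical
systems. The thin-film equation $\pa_tu=-\dv(u\nabla\Delta u)$ models a liquid layer driven by
surface tension, while the Derrida-Lebowitz-Speer-Spohn (DLSS) equation \cite{DLSS91} arises
for interfaces in spin systems and for electrons in semiconductors. Neither has a comparison
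principle, so their analysis relies on integral estimates.

This paper concerns the family which connects the two models,
\begin{equation}\label{1.eq:main}
\pa_tu=-\dv\left(u\nabla\left(u^{\alpha-1}\Delta u^\alpha\right)\right)
\quad\text{on }(0,\infty)\times\R^d\,,\qquad \frac12\leq\alpha\leq1\,.
\end{equation}
The DLSS equation is the case $\alpha=1/2$ and the thin-film equation is the case $\alpha=1$.
The family was proposed by Denzler and McCann \cite{DeMc08}. It is the $L^2$-Wasserstein
gradient flow of the generalized Fisher information
$\F_\alpha(u)=\frac1{2\alpha}\int|\nabla u^\alpha|^2\dd x$. For $\alpha>1/2$ the equation
degenerates at $u=0$ and has solutions with a moving free boundary, such as the droplets
\begin{equation}\label{1.eq:drop}
u(t,x)=r(t)^{-d}\left(1-|x|^2/r(t)^2\right)_+^{2/(2\alpha-1)}\,,
\end{equation}
where $r^{4+(2\alpha-1)d}$ is a suitable positive increasing affine function of time.

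The existence theory for degenerate fourth-order equations goes back to Bernis and Friedman
\cite{BeFr90}; see \cite{DGG98} for several space dimensions. Global weak solutions of
(\ref{1.eq:main}) were constructed by Gianazza, Savar\'e and Toscani \cite{GST09} for
$\alpha=1/2$, and by Matthes, McCann and Savar\'e \cite{MMS09} for the whole family. The
linearization at (\ref{1.eq:drop}) is analyzed in \cite{McSe13} and a Lagrangian
discretization in \cite{Osb15}.

Much less is known about uniqueness. The contraction theory of Wasserstein gradient flows
needs displacement convexity, which is not available in this range of exponents
(cf.~\cite{CaSl09}). For thin-film equations, uniqueness fails if the class of solutions is
too large \cite{BBD95}. The positive results concern perturbations of special solutions
\cite{GKO08,Joh15,Sei18} or a Dirac mass as the initial datum \cite{MMT18}. For general data
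we know of uniqueness results for (\ref{1.eq:main}) only at the nondegenerate endpoint
$\alpha=1/2$. There J\"ungel and Pinnau \cite{JuPi01} noticed that the operator is monotone in
the variable $\sqrt u$, and Fischer \cite{Fis13} deduced uniqueness for $d\leq3$. Recently
Matthes, Savar\'e and Schlichting \cite{MSS26} constructed the corresponding contraction
semigroup in every dimension. To our knowledge, the uniqueness of the solutions from
\cite{MMS09} has been open for every $\alpha>1/2$, even on the line.

We start from Bukal's treatment of the corrected DLSS equation \cite{Buk20}. There the a priori
estimates come from the functional $\int\sqrt u\,\dd x$, and two solutions are compared in the
Hellinger distance by means of monotonicity. We show that both parts of this strategy survive
the degeneracy if $\sqrt u$ is replaced by $u^\alpha$. Throughout the paper we write
\begin{equation*}
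v=u^\alpha\,,\qquad m=\frac1\alpha-1\,,\qquad n=1-m=2-\frac1\alpha\,,\qquad
\Hel_\alpha(u_1,u_2)=\|u_1^\alpha-u_2^\alpha\|_{L^2(\R^d)}\,.
\end{equation*}
Up to a constant factor, $\Hel_{1/2}$ is the Hellinger distance. For smooth positive solutions,
equation (\ref{1.eq:main}) becomes a thin-film equation with a nonnegative source,
\begin{equation}\label{1.eq:v}
\frac1\alpha\pa_tv=-\dv\left(v^n\nabla\Delta v\right)+m\,v^{-m}(\Delta v)^2\,.
\end{equation}
Our main observation is that the right-hand side is the negative of a monotone operator in
$L^2(\R^d)$ whenever
\begin{equation}\label{1.eq:range}
\frac12<\alpha\leq\alpha_d:=1-\frac{1}{3+\sqrt{1+8/d}}\,.
\end{equation}
One has $\alpha_1=5/6$, $\alpha_2\approx0.809$, $\alpha_3\approx0.797$, and $\alpha_d>3/4$ for
all $d$.

By a \emph{weak solution} of (\ref{1.eq:main}) we mean a map $u:[0,\infty)\to L^1(\R^d)$ such
that $u\geq0$, $v=u^\alpha\in L^2(0,T;H^2(\R^d))$ for every $T>0$, and
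\begin{equation}\label{1.eq:weak}
\int_{\R^d}(u(t)-u(s))\zeta\,\dd x
=-\int_s^t\!\!\int_{\R^d}\Delta v\left(v\Delta\zeta+\frac1\alpha\nabla v\cdot\nabla\zeta\right)
\dd x\,\dd t'
\end{equation}
for all $0\leq s<t$ and $\zeta\in C_c^\infty(\R^d)$. No energy or entropy inequality is
assumed. The following result is proved in Section \ref{sec:weak}.

\begin{theorem}\label{tm:contr}
Let $d\geq1$ and let $\alpha$ satisfy (\ref{1.eq:range}). Let $u_1,u_2$ be weak solutions of
(\ref{1.eq:main}) with $u_1(0),u_2(0)\in L^{2\alpha}(\R^d)$. Then
$u_1(t),u_2(t)\in L^{2\alpha}(\R^d)$ for all $t\geq0$, and
\begin{equation*}
\Hel_\alpha(u_1(t),u_2(t))\leq\Hel_\alpha(u_1(s),u_2(s))\,,\qquad 0\leq s\leq t\,.
\end{equation*}
In particular, an initial datum in $L^1(\R^d)\cap L^{2\alpha}(\R^d)$ admits at most one weak
solution.
\end{theorem}

The theorem covers all integrable data which are bounded or have finite information
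$\F_\alpha$. For example, finitely many disjoint droplets of the form (\ref{1.eq:drop}) have at
most one continuation past the time at which they collide.

The solutions in \cite{MMS09} are limits of the minimizing movement scheme
\begin{equation}\label{1.eq:jko}
u_\tau^0=u_0\,,\qquad
u_\tau^k\in\operatorname*{argmin}_u\left(\frac1{2\tau}W_2^2(u,u_\tau^{k-1})+\F_\alpha(u)\right),
\end{equation}
along subsequences of time steps. Let $u_\tau$ denote the piecewise constant interpolant.

\begin{theorem}\label{tm:jko}
Let $\alpha$ satisfy (\ref{1.eq:range}), and let $u_0\in L^{2\alpha}(\R^d)$ be a probability
density with finite second moment. Then (\ref{1.eq:main}) has exactly one weak solution $u$
with $u(0)=u_0$. Moreover, $u_\tau(t)\to u(t)$ narrowly as $\tau\downarrow0$, for every
$t\geq0$.
\end{theorem}

The bound on $\F_\alpha$ gives continuity of solutions only for $d=1$. The contraction
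property gives more.

\begin{theorem}\label{tm:reg}
Let $\alpha$ satisfy (\ref{1.eq:range}), and let $u$ be a weak solution with
$u(0)=u_0\in L^{2\alpha}(\R^d)$. Then $\F_\alpha(u(t))$ is nonincreasing, $u^\alpha$ is locally
Lipschitz from $(0,\infty)$ to $L^2(\R^d)$, and
\begin{equation}\label{1.ineq:reg}
\|\pa_tu^\alpha(t)\|_{L^2}\leq\frac{2\alpha}{(2\alpha-1)\,t}\|u_0^\alpha\|_{L^2}\,,\qquad
\|\nabla^2u^{2\alpha-1/2}(t)\|_{L^2}\leq\frac{C}{\sqrt t}\|u_0^\alpha\|_{L^2}\,.
\end{equation}
The first estimate holds for a.e.~$t>0$ and the second for all $t>0$, with $C$ depending only
on $\alpha$ and $d$. If $d\leq3$, then $u$ is bounded and continuous on
$[t_0,\infty)\times\R^d$ for every $t_0>0$.
\end{theorem}

\begin{remark}
The range $\alpha_d<\alpha\leq1$, which contains the thin-film equation itself, is not settled
here. Remark \ref{rem:sharp} shows that the monotonicity fails for $\alpha>5/6$, so for $d=1$
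the threshold in (\ref{1.eq:range}) is optimal for that property.
\end{remark}

\begin{remark}
In \cite{MMS09} the right-hand side of (\ref{1.eq:main}) may also contain a confinement term
$\lambda\dv(xu)$. The solutions of that equation are the functions
$e^{d\lambda t}u(\sigma(t),e^{\lambda t}x)$, where $u$ solves (\ref{1.eq:main}),
$\sigma(0)=0$ and $\sigma'(t)=e^{(4+(2\alpha-1)d)\lambda t}$. Hence Theorem \ref{tm:contr}
carries over, with the factor $e^{(\alpha-1/2)d\lambda(t-s)}$ on the right-hand side.
\end{remark}

Section \ref{sec:formal} contains the two functional inequalities on which the paper rests, an
entropy production estimate and the monotonicity. In Section \ref{sec:weak} we apply them to
weak solutions and prove Theorems \ref{tm:contr} and \ref{tm:jko}. Theorem \ref{tm:reg} is
proved in Section \ref{sec:reg}.

\section{Dissipation properties and monotone structure}\label{sec:formal}

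From now on $\alpha$ satisfies (\ref{1.eq:range}), so that $1/5\leq m<1$ and $0<n\leq4m$.
Integrals without a domain are taken over $\R^d$. For a nonnegative function $v$ we put
\begin{equation*}
\mathbf P=\frac{\nabla v\otimes\nabla v}{v}\,,\qquad P=\frac{|\nabla v|^2}{v}\,,\qquad
Q=|\nabla^2v|+P\,.
\end{equation*}
Expressions containing negative powers of $v$ are set to zero on $\{v=0\}$. For nonnegative
$v\in H^2(\R^d)$, both $\nabla v$ and $\nabla^2v$ vanish a.e.~on this set, and the
Lions-Villani inequality \cite{LiVi95} states that
$\|P\|_{L^2}\leq C\|\nabla^2v\|_{L^2}$. Thus $Q\in L^2(\R^d)$.

Testing (\ref{1.eq:v}) with a function $\xi$ formally gives
$\int\xi\,\pa_tv\,\dd x=-\alpha\A(v;\xi)$, where
\begin{equation}\label{2.def:A}
\A(v;\xi)=\int\Delta v\left(v^n\Delta\xi+nv^{-m}\nabla v\cdot\nabla\xi
-mv^{-m}\xi\Delta v\right)\dd x\,.
\end{equation}

Let $\K$ be the set of positive functions $w$ such that $w$ and $1/w$ are bounded and
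$w-c\in H^2(\R^d)$ for some constant $c>0$. By the Gagliardo-Nirenberg inequality,
$\nabla w\in L^4(\R^d)$. Mollifying and cutting off $w-c$ produces functions in
$c+C_c^\infty(\R^d)$ with uniform positive upper and lower bounds, whose difference from $w$
tends to zero in $H^2\cap W^{1,4}$ and a.e. This approximation justifies the integrations by
parts of this section for functions in $\K$.

\subsection{Entropy production estimates}
We need the production of the entropies $\int v^p\,\dd x$, $1\leq p\leq2$, and of
approximations whose exponent varies slowly with $v$. Given $\eps_0>0$, we call a pair of
smooth functions $(\xi,h)$ on $(0,\infty)$ \emph{admissible} if
\begin{equation}\label{2.def:adm}
h=v\,(v^{-m}\xi)'>0\,,\qquad \mu:=\frac{vh'}{h}\in[-m,n]\,,\qquad |v\mu'|\leq\eps_0\,.
\end{equation}
We then write $k=h+v^{-m}|\xi|$. The model pairs are $(v,nv^n)$ and $(-1,mv^{-m})$. The second
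one corresponds to the entropy $-\int u^\alpha\dd x$, the analogue of the entropy in
\cite{Buk20}.

For $0<2\delta\leq1\leq R$ we fix a smooth function $\chi=\chi_{\delta,R}$ with values in
$[0,1]$, equal to $1$ on $[2\delta,R]$ and supported in $[\delta,2R]$, such that
$|v\chi'|+|v^2\chi''|$ is bounded by an absolute constant. Its derivatives are supported in
\begin{equation*}
\Lambda=[\delta,2\delta]\cup[R,2R]\,.
\end{equation*}

\begin{proposition}[Entropy production estimate]\label{prop:ent}
There are $\eps_0,c_0,C>0$, depending only on $\alpha$ and $d$, with the following property.
Let $(\xi,h)$ be admissible, let $0\leq v\in H^2(\R^d)$, and let $\varphi\geq0$ be bounded with
$\nabla\varphi\in L^4(\R^d)$ and $\Delta\varphi\in L^2(\R^d)$. Then
\begin{align}\label{2.ineq:ent}
\A\big(v;\varphi\,\chi(v)\xi(v)\big)&\geq\int_{\{\delta\leq v\leq2R\}}
\Big(c_0\varphi hQ^2-CkQ\big(v|\Delta\varphi|+|\nabla v||\nabla\varphi|\big)\Big)\dd x\\
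&\qquad-C\int_{\{v\in\Lambda\}}\varphi kQ^2\,\dd x\,,\nonumber
\end{align}
where $h$ and $k$ are evaluated at $v$.
\end{proposition}

\begin{proof}
With $\Xi=\chi\xi$, the bracket in (\ref{2.def:A}) equals
\begin{equation*}
\varphi\Big(v(v^{-m}\Xi)'\Delta v+v(v^n\Xi')'P\Big)+v^n\Xi\Delta\varphi
+\big(2v^n\Xi'+nv^{-m}\Xi\big)\nabla v\cdot\nabla\varphi\,.
\end{equation*}
By (\ref{2.def:adm}) we have $v^n\xi'=h+mv^{-m}\xi$. Hence $|v^n\xi'|\leq k$ and
$v(v^n\xi')'=Ah$, where $A=m+\mu\geq0$. Up to terms bounded by the two error terms in
(\ref{2.ineq:ent}), the integrand of $\A$ is therefore
$\varphi\chi h\,((\Delta v)^2+AP\Delta v)$.

Following the method of J\"ungel and Matthes \cite{JuMa06}, we add multiples of
\begin{align*}
\dv\big(h(\nabla^2v\nabla v-\Delta v\nabla v)\big)&=hT_1\,,&
T_1&=|\nabla^2v|^2-(\Delta v)^2+\mu\,(\nabla^2v:\mathbf P-P\Delta v)\,,\\
\dv\big(hP\nabla v\big)&=hT_2\,,&
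T_2&=P\Delta v+2\nabla^2v:\mathbf P+(\mu-1)P^2\,.
\end{align*}
We claim that for each number $\mu\in[-m,n]$ there are $a,g\in\R$ and $c>0$ such that
\begin{equation}\label{2.ineq:S}
S:=(\Delta v)^2+AP\Delta v+aT_1-gT_2\geq cQ^2\quad\text{pointwise}.
\end{equation}
For $0<a<1$, $g=a\gamma$ and $E=\gamma(1-\gamma)-\mu^2/4$, completing the square gives
\begin{equation*}
S=a\Big|\nabla^2v+\Big(\frac\mu2-\gamma\Big)\mathbf P\Big|^2+(1-a)(\Delta v)^2
+\big((1-a)A+a(m-\gamma)\big)P\Delta v+aEP^2\,.
\end{equation*}
If $\gamma\leq m$, then
\begin{equation*}
\inf_{0<a<1}\frac{\big((1-a)A+a(m-\gamma)\big)^2}{4a(1-a)}=A(m-\gamma)\,.
\end{equation*}
So if $\gamma\leq m$ and $E>A(m-\gamma)$, the last three terms of $S$ form a positive definite
quadratic form in $(\Delta v,P)$ for some $a$, and (\ref{2.ineq:S}) follows.

For $\mu<-n$ we take $\gamma=(1+A)/2<m$, which gives
\begin{equation*}
4\big(E-A(m-\gamma)\big)=n(1+3m+2\mu)>0\,.
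\end{equation*}
For $\mu\geq-n$ we take $\gamma=m$, so that $4E=4mn-\mu^2$. Here $\mu^2\leq mn$ if $\mu\leq0$,
and $\mu^2\leq n^2\leq4mn$ if $\mu\geq0$. Thus $E>0$ unless $\mu=n=4m$. In that case
$\alpha=5/6$, hence $d=1$, and the choice $a=0$, $g=1/3$ gives $S=v_{xx}^2+mP^2/3$. This proves
the claim.

The expression $S$ is affine in $(a,g)$, and (\ref{2.ineq:S}) persists, with a smaller $c$,
under small changes of $\mu$. A partition of unity on $[-m,n]$ thus yields smooth functions
$a(\mu)$, $g(\mu)$ and a constant $c_0>0$ with $S\geq2c_0Q^2$ for all $\mu$. Now let
$\mu=\mu(v)$ and
\begin{equation*}
V=h\,a(\mu)\,(\nabla^2v\nabla v-\Delta v\nabla v)-h\,g(\mu)P\nabla v\,.
\end{equation*}
Differentiation of $a(\mu(v))$ and $g(\mu(v))$ contributes at most $C\eps_0hQ^2$ to $\dv V$.
For small $\eps_0$ we conclude that
\begin{equation*}
h\big((\Delta v)^2+AP\Delta v\big)+\dv V\geq c_0hQ^2\,,\qquad |V|\leq ChQ|\nabla v|\,.
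\end{equation*}
Adding $\int\dv(\varphi\chi(v)V)\,\dd x=0$ to $\A$ gives (\ref{2.ineq:ent}). To justify this
integration by parts, replace $v$ by a smooth nondecreasing function of $v$ which is the
identity near $[\delta,2R]$ and is a positive constant near $0$ and near infinity. The new
function belongs to $\K$, and none of the integrals changes.
\end{proof}

\subsection{Monotone structure}
The next inequality is the main step of the paper.

\begin{proposition}[Monotonicity]\label{prop:mon}
Let $w_1,w_2\in\K$ and suppose that $\eta=w_1-w_2\in H^2(\R^d)$. Then
$\A(w_1;\eta)\geq\A(w_2;\eta)$.
\end{proposition}

\begin{proof}
By approximation we may assume $w_1,w_2\in c+C_c^\infty(\R^d)$. Put $v=w_2+s\eta$ for
$s\in[0,1]$. It suffices to show that $D=\frac{\dd}{\dd s}\A(v;\eta)$ is nonnegative. Let
\begin{equation*}
\mathbf X=\nabla^2\eta\,,\quad X=\Delta\eta\,,\qquad Y=\frac{\eta\Delta v}{v}\,,\qquad
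\mathbf Z=\frac{\nabla v\otimes\nabla\eta}{v}\,,\quad Z=\frac{\nabla v\cdot\nabla\eta}{v}\,.
\end{equation*}
Differentiating the three terms of (\ref{2.def:A}) and using $n-1=-m$, we obtain
\begin{equation}\label{2.eq:D}
D=\int v^n\Big((X-mY)^2+nXY+nZ(X-mY)+n\frac{\Delta v}{v}|\nabla\eta|^2\Big)\dd x\,.
\end{equation}
We use two further divergence identities,
\begin{align*}
\dv\big(v^{n-1}|\nabla\eta|^2\nabla v\big)&=v^nT_3\,,&
T_3&=\frac{\Delta v}{v}|\nabla\eta|^2+2\,\mathbf X:\mathbf Z-m|\mathbf Z|^2\,,\\
\dv\big(v^n(\mathbf X\nabla\eta-X\nabla\eta)\big)&=v^nT_4\,,&
T_4&=|\mathbf X|^2-X^2+n\,(\mathbf X:\mathbf Z-XZ)\,.
\end{align*}
Adding $-nT_3+2n\alpha T_4$ to the bracket in (\ref{2.eq:D}) does not change $D$. Introduce
\begin{equation*}
L=X-mY\,,\qquad \mathbf M=\mathbf X-\frac m2(\mathbf Z+\mathbf Z^T)\,,\qquad
M=\operatorname{tr}\mathbf M=X-mZ\,,
\end{equation*}
and note that
\begin{equation*}
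|\mathbf M|^2-M^2=|\mathbf X|^2-X^2-2m(\mathbf X:\mathbf Z-XZ)
+\frac{m^2}{2}\big(|\mathbf Z|^2-Z^2\big)\,.
\end{equation*}
Since $\alpha m=1-\alpha$ and $\alpha n=2\alpha-1$, the new bracket equals
\begin{equation*}
L^2+n\big(XY+ZL-2XZ+mZ^2\big)+2n\alpha\big(|\mathbf M|^2-M^2\big)
+nm\alpha\big(|\mathbf Z|^2-Z^2\big)\,.
\end{equation*}
The substitution $mY=X-L$, $mZ=X-M$ turns its second term into $\frac nm(M^2-LM)$. Therefore
\begin{equation}\label{2.eq:sos}
D=\int v^n\bigg(\Big(L-\frac{n}{2m}M\Big)^2+2n\alpha\Big|\mathbf M-\frac Md\mathbf I\Big|^2
+nm\alpha\big(|\mathbf Z|^2-Z^2\big)+\kappa M^2\bigg)\dd x\,,
\end{equation}
where $\mathbf I$ is the identity matrix and
\begin{equation*}
\kappa=\frac nm-\frac{n^2}{4m^2}-2n\alpha\frac{d-1}{d}
=\frac{n}{4\alpha m^2}\Big(5-6\alpha-8\,\frac{d-1}{d}(1-\alpha)^2\Big)\,.
\end{equation*}
The last bracket is concave in $\alpha$, positive at $1/2$ and zero at $\alpha_d$. Hence
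$\kappa\geq0$. Moreover $|\mathbf Z|^2\geq Z^2$ by the Cauchy-Schwarz inequality, so every term
in (\ref{2.eq:sos}) is nonnegative.
\end{proof}

\begin{remark}\label{rem:sharp}
Proposition \ref{prop:mon} is false for $5/6<\alpha\leq1$ in every dimension. Take
$f,\eta_0\in C_c^\infty(\R^d)$ with $\eta_0=1$ near the support of $f$, and put
\begin{equation*}
v=1+j^{-2}f\cos(jx_1)\,,\qquad \eta=\eta_0+(m-n/2)\,j^{-2}f\cos(jx_1)\,.
\end{equation*}
As $j\to\infty$, expression (\ref{2.eq:D}) tends to
$\|\Delta\eta_0\|_{L^2}^2+\frac n8(4m-n)\|f\|_{L^2}^2$. Since now $n>4m$, this is negative once
$f\neq0$ is multiplied by a large constant.
\end{remark}

\section{Well-posedness of nonnegative weak solutions}\label{sec:weak}

\subsection{Contraction property --- proof of Theorem \ref{tm:contr}}
Weak solutions may vanish on open sets and are not known to be bounded, so Proposition
\ref{prop:mon} does not apply to them directly. We proceed in three steps: a chain rule for
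truncations, a priori estimates, and removal of the truncation. We write $v_i=u_i^\alpha$ and
denote by $Q_i$ the corresponding function $Q$. A time $T>0$ is fixed, and $\iint$ denotes the
integral over $(0,T)\times\R^d$. Then $\iint Q_i^2<\infty$. The fluxes $v_i\Delta v_i$ and
$\Delta v_i\nabla v_i$ in (\ref{1.eq:weak}) are integrable, so the mass of $u_i$ is constant.

\subsubsection{Chain rule}
As in \cite{Fis13}, we pass from the equation for $u$ to an equation for a function of $u$ by
mollification. The choice of the kernel makes this possible in all dimensions.

\begin{proposition}\label{prop:chain}
Let $B\in C^\infty([0,\infty)^2)$ satisfy $B(0,0)=0$, and $\pa_iB(v_1,v_2)=0$ whenever
$v_i\notin[\delta,2R]$, $i=1,2$. Let $\psi\in C^2(\R^d)$ be bounded together with its first and
second derivatives. Then for $0\leq s<t\leq T$,
\begin{equation}\label{3.eq:chain}
\int\psi B(v_1,v_2)\,\dd x\,\Big|_s^t
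=-\alpha\sum_{i=1}^2\int_s^t\A\big(v_i;\psi\,\pa_iB(v_1,v_2)\big)\,\dd t'\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. For $0<\rho\leq1$
let $[f]$ denote the spatial convolution of $f$ with $\rho^{-d}J(\cdot/\rho)$. We have
$|\nabla J|+|\nabla^2J|\leq CJ$. Like every log-concave probability density, $J$ satisfies a
Poincar\'e inequality \cite{Bob99}, which here reads
\begin{equation}\label{3.ineq:poin}
[f^2]-[f]^2\leq C\rho^2\,[|\nabla f|^2]\,,\qquad f\in H^1(\R^d)\,.
\end{equation}

The function $b(u_1,u_2)=B(u_1^\alpha,u_2^\alpha)$ is smooth with bounded derivatives. Each of
its derivatives which involves $\pa_j$ vanishes unless $u_j$ lies in
$I=[\delta^{1/\alpha},(2R)^{1/\alpha}]$. By (\ref{1.eq:weak}),
$[u_i]\in W^{1,1}(0,T;L^1(\R^d))$, and with $\zeta_i=\psi\,\pa_ib([u_1],[u_2])$ we get
\begin{equation}\label{3.eq:moll}
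\int\psi\,b([u_1],[u_2])\,\dd x\,\Big|_s^t=-\sum_{i=1}^2\int_s^t\!\!\int
\Big([v_i\Delta v_i]\Delta\zeta_i+\frac1\alpha[\Delta v_i\nabla v_i]\cdot\nabla\zeta_i\Big)
\dd x\,\dd t'\,.
\end{equation}
Put $G=[Q_1^2+Q_2^2+u_1+u_2]^{1/2}$ and $N=\min\{G,\rho^{-2}\}$. We show that the integrand on
the right is bounded by $CG^2$, with $C$ independent of $\rho$.

Approximating $u_j=v_j^{1+m}$ by $(v_j+\eps)^{1+m}$, we see that $u_j\in W^{2,1}_{\rm loc}$ for
a.e.~time, with
\begin{equation*}
|\nabla u_j|\leq Cv_j^{m+1/2}Q_j^{1/2}\,,\qquad |\nabla^2u_j|\leq Cv_j^mQ_j\,.
\end{equation*}
Both $(4m+2)/3$ and $2m$ are at most $1+m$. At points where $[u_j]\in I$, H\"older's inequality
therefore gives $|\nabla[u_j]|^2+|\nabla^2[u_j]|\leq CG$. Putting the derivatives on the kernel
instead bounds the same quantity by $C\rho^{-2}$. The $i$-th integrand vanishes unless
$[u_i]\in I$, and in that case $N$ is bounded below by a positive constant. Consequently,
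\begin{equation*}
|\nabla\zeta_i|^2+|\Delta\zeta_i|\leq CN\,.
\end{equation*}
Next, $[|\nabla v_i|^2]\leq[v_iQ_i]\leq[v_i^2]^{1/2}G$ and $[v_i]\leq[u_i]^\alpha$. Hence
(\ref{3.ineq:poin}) yields $[v_i^2]^{1/2}\leq C(1+\rho^2G)$ wherever $[u_i]\in I$. At these
points H\"older's inequality gives
\begin{equation*}
|[v_i\Delta v_i]|\leq C(1+\rho^2G)\,G\,,\qquad
|[\Delta v_i\nabla v_i]|\leq C[v_i^{1/2}Q_i^{3/2}]\leq C(1+\rho^2G)^{1/2}G^{3/2}\,.
\end{equation*}
Since $(1+\rho^2G)N\leq2G$, the bound $CG^2$ follows.

As $\rho\downarrow0$, the majorant $G^2$ converges in $L^1((0,T)\times\R^d)$, and along a
subsequence all mollified quantities converge a.e. We may thus pass to the limit on the
right-hand side of (\ref{3.eq:moll}). The limit of $\zeta_i$ is $\alpha v_i^{-m}\xi$ with
$\xi=\psi\,\pa_iB$, and on $\{v>0\}$ one has
\begin{equation*}
v\Delta(v^{-m}\xi)+\frac1\alpha\nabla v\cdot\nabla(v^{-m}\xi)
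=v^n\Delta\xi+nv^{-m}\nabla v\cdot\nabla\xi-mv^{-m}\xi\Delta v\,.
\end{equation*}
So the limit is the right-hand side of (\ref{3.eq:chain}). On the left-hand side we use that
$b$ is Lipschitz and that $[u_i]\to u_i$ in $L^1(\R^d)$ at every time.
\end{proof}

\subsubsection{A priori estimates}
We first consider one solution and omit the index. Put $\ell(v)=1+|\log v|$. The integrals of
$Q^2$ over the dyadic layers $\{2^j\leq v\leq2^{j+1}\}$ are summable and the harmonic series
is not. Hence
\begin{equation}\label{3.eq:layer}
\liminf\ \ell(r)\iint_{\{r\leq v\leq2r\}}Q^2=0\qquad
\text{as }r\downarrow0\text{ and as }r\uparrow\infty\,.
\end{equation}
Fix a smooth $\vartheta:(0,\infty)\to[0,1]$ which equals $1$ on $(0,1]$, vanishes for large
arguments, and satisfies $|r\vartheta'(r)|\leq\eps_0$. Let $K\geq1$.

\emph{Estimate for large values.}
Define $h$ by $vh'/h=n\vartheta(v/K)$ and $h=nv^n$ for $v\leq K$, and let
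$\xi=v^m\int_0^vh(r)\,\dd r/r$. This pair is admissible. Moreover $0\leq\xi\leq v$, with
$\xi=v$ for $v\leq K$, and $k\leq C_K\ell$. Apply (\ref{3.eq:chain}) with $\psi=1$ and
$B(v)=\int_0^v\chi\xi\,\dd r$, and then (\ref{2.ineq:ent}) with $\varphi=1$. By
(\ref{3.eq:layer}), the integral over $\{v\in\Lambda\}$ tends to zero along suitable sequences
$\delta\downarrow0$ and $R\uparrow\infty$. We then let $K\uparrow\infty$. Since
$0\leq B\leq v^2/2$, Fatou's lemma gives
\begin{equation}\label{3.ineq:high}
\frac12\|v(t)\|_{L^2}^2+\alpha nc_0\int_s^t\!\!\int v^nQ^2\,\dd x\,\dd t'
\leq\frac12\|v(s)\|_{L^2}^2\,,\qquad0\leq s<t\leq T\,.
\end{equation}
In particular $u(t)\in L^{2\alpha}(\R^d)$ for all $t$.

\emph{Estimate near the vacuum.}
For $0<\eps\leq1$ let $\psi(x)=\exp(1-\sqrt{1+\eps^2|x|^2})$. This weight is integrable,
satisfies $|\nabla\psi|\leq\eps\psi$ and $|\nabla^2\psi|\leq C\eps^2\psi$, and increases to $1$
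as $\eps\downarrow0$. Define $h$ by $vh'/h=-m\vartheta(1/(Kv))$ and $h=mv^{-m}$ for
$v\geq1/K$, and let $\xi=-v^m\int_v^\infty h(r)\,\dd r/r$. This pair is admissible as well.
The function $h$ is bounded and nonincreasing, $h\leq mv^{-m}$, and $-1\leq\xi\leq0$. For
$v\leq2$ we have $k\leq Ch\ell$ with $C$ independent of $K$.

We use (\ref{3.eq:chain}) with $R=1$ and $B(v)=\int_0^v\chi\xi\,\dd r\in[-2,0]$, and
(\ref{2.ineq:ent}) with $\varphi=\psi$. On $\{0<v\leq2\}$, Young's inequality gives
\begin{equation*}
CkQ\big(v|\Delta\psi|+|\nabla v||\nabla\psi|\big)\leq C\psi h\ell\,\big(vQ+v^{1/2}Q^{3/2}\big)
\leq\frac{c_0}2\psi hQ^2+C\psi h\ell^4v^2\,,
\end{equation*}
and $h\ell^4v^2$ is bounded there independently of $K$. It follows that
\begin{equation*}
\iint_{\{\delta\leq v\leq2\}}\psi hQ^2\leq C(1+T)\int\psi\,\dd x+C\iint Q^2
+C_K\,\ell(\delta)\iint_{\{\delta\leq v\leq2\delta\}}Q^2\,.
\end{equation*}
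Let $\delta\downarrow0$ along a sequence from (\ref{3.eq:layer}), and then $K\uparrow\infty$.
For each $\eps$ we obtain
\begin{equation}\label{3.ineq:low}
\iint\psi\,v^{-m}Q^2<\infty\,.
\end{equation}

\emph{Mixed estimate.}
We now show that
\begin{equation}\label{3.ineq:mixed}
\mathcal M:=(v_1+v_2)\big(v_1^{-m}Q_1^2+v_2^{-m}Q_2^2\big)\in L^1((0,T)\times\R^d)\,.
\end{equation}
Let $\beta$ be the primitive of $\chi$ with $\beta(v)=v$ on $[2\delta,R]$. Put
$w_i=\beta(v_i)$, and let $\one_i$ be the indicator function of $\{\delta\leq v_i\leq2R\}$.
Then $\delta\leq w_i\leq\min\{2R,v_i+2\delta\}$, and
\begin{equation}\label{3.ineq:w}
\frac{v_i}{2}\leq w_i\leq2v_i\ \text{ where }\one_i=1\,,\qquad
|\nabla^2w_i|+\frac{|\nabla w_i|^2}{w_i}\leq CQ_i\one_i\,.
\end{equation}
For a.e.~time we have $w_i\in\K$, with $w_i-\beta(0)\in H^2(\R^d)$.

Let $\{i,j\}=\{1,2\}$ and $\varphi=\psi w_j$. By (\ref{3.ineq:w}) and the definition of $Q_i$,
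\begin{equation*}
|\Delta\varphi|+\frac{|\nabla\varphi|^2}{\varphi}\leq C\psi\,(Q_j\one_j+\eps^2w_j)\,,\qquad
|\nabla v_i||\nabla\varphi|\leq(\varphi Q_i)^{1/2}
\Big(v_i\frac{|\nabla\varphi|^2}{\varphi}\Big)^{1/2}.
\end{equation*}
Estimate (\ref{2.ineq:ent}) for the pair $(-1,mv^{-m})$ and Young's inequality give, with
$c_1=mc_0/2$,
\begin{align}\label{3.ineq:cross}
-\A\big(v_i;\psi w_j\chi(v_i)\big)&\geq\int\psi\one_i\Big(c_1w_jv_i^{-m}Q_i^2
-Cv_i^nQ_i\,(Q_j\one_j+\eps^2w_j)\Big)\dd x\\
&\qquad-C\int_{\{v_i\in\Lambda\}}\psi w_jv_i^{-m}Q_i^2\,\dd x\,.\nonumber
\end{align}
Since $n<1$, for every $\theta>0$ we have $(v_i/v_j)^n\leq\theta v_i/v_j+C_\theta$. Where
$\one_i\one_j=1$, this implies
\begin{equation*}
v_i^nQ_iQ_j\leq v_i^nQ_i^2+2\theta\,w_iv_j^{-m}Q_j^2+C_\theta v_j^nQ_j^2\,.
\end{equation*}
For small $\theta$, the middle term is absorbed when (\ref{3.ineq:cross}) is summed over both
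choices of $(i,j)$. On $\{R\leq v_i\leq2R\}$ we use $w_jv_i^{-m}\leq2v_i^n$. The chain rule
(\ref{3.eq:chain}) with $B=\beta(v_1)\beta(v_2)-\beta(0)^2$ now yields
\begin{align*}
\sum_{i\neq j}\iint\psi\one_iw_jv_i^{-m}Q_i^2
&\leq C\int\psi\,w_1(T)w_2(T)\,\dd x+C\sum_i\iint v_i^nQ_i^2\\
&\quad+C\sum_{i\neq j}\Big(R\iint_{\{\delta\leq v_i\leq2\delta\}}\psi v_i^{-m}Q_i^2
+\eps^2R^n\iint\psi\,Q_iw_j\Big)\,,
\end{align*}
with $C$ depending only on $\alpha$ and $d$.

We take three limits in turn. As $\delta\downarrow0$, the first term in the last bracket
vanishes by (\ref{3.ineq:low}), and the remaining factors $w_1,w_2$ on the right-hand side may
be replaced by $v_1,v_2$. As $\eps\downarrow0$, the second term vanishes because $Q_iv_j$ is
integrable. What is left on the right-hand side is finite by (\ref{3.ineq:high}) and
independent of $R$. Letting $R\uparrow\infty$, and using Fatou's lemma in each limit, we find
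$\iint v_jv_i^{-m}Q_i^2<\infty$. Together with (\ref{3.ineq:high}) this proves
(\ref{3.ineq:mixed}).

\subsubsection{Removal of the truncation}
Let $\eta=w_1-w_2$. Formula (\ref{3.eq:chain}) with $\psi=1$ and
$B=\frac12(\beta(v_1)-\beta(v_2))^2$ reads
\begin{equation*}
\frac12\|\eta\|_{L^2}^2\Big|_s^t
=-\alpha\int_s^t\Big(\A\big(v_1;\chi(v_1)\eta\big)-\A\big(v_2;\chi(v_2)\eta\big)\Big)\dd t'\,.
\end{equation*}
We compare the integrands of $\A(v_i;\chi(v_i)\eta)$ and $\A(w_i;\eta)$. They coincide
a.e.~on $\{2\delta<v_i<R\}$, and both vanish a.e.~where $\one_i=0$. On $\{v_i\in\Lambda\}$, by
(\ref{3.ineq:w}), both are bounded in absolute value by
\begin{equation}\label{3.eq:error}
CQ_i\Big(v_i^n|\Delta\eta|+v_i^{-m}|\nabla v_i||\nabla\eta|+v_i^{-m}|\eta|Q_i\Big)\,.
\end{equation}
Here $|\eta|\leq|v_1-v_2|$, $|\nabla\eta|\leq|\nabla v_1|+|\nabla v_2|$ and
$|\Delta\eta|\leq C(Q_1+Q_2)$. Furthermore,
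\begin{equation*}
|\nabla v_i||\nabla v_j|\leq(v_iQ_iv_jQ_j)^{1/2}\leq v_jQ_i+v_iQ_j\,,\qquad
v_i^nQ_j^2\leq(v_1+v_2)\,v_j^{-m}Q_j^2\,.
\end{equation*}
Thus (\ref{3.eq:error}) is at most $C((v_1+v_2)v_i^{-m}Q_i^2+v_i^nQ_iQ_j)\leq C\mathcal M$.
By Proposition \ref{prop:mon} we have $\A(w_1;\eta)\geq\A(w_2;\eta)$ for a.e.~time, and so
\begin{equation*}
\|\eta(t)\|_{L^2}^2\leq\|v_1(s)-v_2(s)\|_{L^2}^2
+C\iint_{\{v_1\in\Lambda\}\cup\{v_2\in\Lambda\}}\mathcal M\,.
\end{equation*}
Let $\delta\downarrow0$ and $R\uparrow\infty$. The indicator function of $\Lambda$ tends to
zero at every point of $[0,\infty)$, so the last integral vanishes by (\ref{3.ineq:mixed}) and
dominated convergence. Since $\eta(t)\to v_1(t)-v_2(t)$ pointwise and $T$ was arbitrary,
Fatou's lemma completes the proof of Theorem \ref{tm:contr}. \qed

\subsection{Convergence of the scheme --- proof of Theorem \ref{tm:jko}}
We use the existence theorem of \cite{MMS09}, which states the following. Let
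$1/2\leq\alpha\leq1$, and let $u_0$ be a probability density with finite second moment and
$\int u_0\log u_0\,\dd x<\infty$. Then every sequence of time steps $\tau\downarrow0$ has a
subsequence along which the interpolants of (\ref{1.eq:jko}) converge narrowly at each time.
The limit $u$ is a narrowly continuous curve of probability densities with $u(0)=u_0$. It
satisfies $u^\alpha\in L^2(0,T;H^2(\R^d))$ for all $T>0$ and solves (\ref{1.eq:main}) in the
sense of distributions.

For $v\in H^2(\R^d)$ the nonlinear term can be written with first or with second derivatives
of $v$, because
\begin{align*}
\int\Delta v\Big(v\Delta\zeta+\frac1\alpha\nabla v\cdot\nabla\zeta\Big)\dd x
=-\frac1{2\alpha}\int\Big(&\alpha\nabla(v^2)\cdot\nabla\Delta\zeta
+(2\alpha-1)|\nabla v|^2\Delta\zeta\\
&+2\nabla v\cdot\nabla^2\zeta\,\nabla v\Big)\dd x\,.
\end{align*}
By narrow continuity, each such limit therefore satisfies (\ref{1.eq:weak}).

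A probability density in $L^{2\alpha}(\R^d)$ with finite second moment has finite entropy, so
the existence theorem applies to our datum. By Theorem \ref{tm:contr} there is only one weak
solution with this datum. All subsequential limits thus coincide, and the whole family
$u_\tau$ converges. \qed

\section{A regularizing effect --- proof of Theorem \ref{tm:reg}}\label{sec:reg}

Spatial translates of $u$ are weak solutions. By Theorem \ref{tm:contr}, the norm
$\|v(t,\cdot+y)-v(t)\|_{L^2}$ is nonincreasing in $t$ for each $y\in\R^d$. Passing to the limit
in difference quotients shows that $\F_\alpha(u(t))\in[0,\infty]$ is nonincreasing.

For the time derivative we use the homogeneity argument of B\'enilan and Crandall
\cite{BeCr81}. Write $v_0=u_0^\alpha$. For $\lambda>1$, the function
$\lambda^{1/\alpha}u(\lambda^nt)$ is again a weak solution. Theorem \ref{tm:contr} and
(\ref{3.ineq:high}) give
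\begin{equation*}
\|v(\lambda^nt)-v(t)\|_{L^2}\leq\|\lambda v(\lambda^nt)-v(t)\|_{L^2}
+(\lambda-1)\|v(\lambda^nt)\|_{L^2}\leq2(\lambda-1)\|v_0\|_{L^2}\,.
\end{equation*}
Hence $v$ is locally Lipschitz from $(0,\infty)$ to $L^2(\R^d)$. Dividing by $(\lambda^n-1)t$
and letting $\lambda\downarrow1$, we get $\|\pa_tv(t)\|_{L^2}\leq2\|v_0\|_{L^2}/(nt)$ for
a.e.~$t$. This is the first estimate in (\ref{1.ineq:reg}).

Inserting it into (\ref{3.ineq:high}), we obtain for a.e.~$t>0$
\begin{equation*}
\alpha nc_0\int v^nQ^2\,\dd x\leq-\frac12\frac{\dd}{\dd t}\|v\|_{L^2}^2
\leq\frac{2}{nt}\|v_0\|_{L^2}^2\,.
\end{equation*}
The function $z=v^{1+n/2}=u^{2\alpha-1/2}$ satisfies $|\nabla^2z|\leq Cv^{n/2}Q$, as one sees
by approximating it with $(v+\eps)^{1+n/2}$. This gives the second estimate in
(\ref{1.ineq:reg}) for a.e.~$t$. The map $t\mapsto z(t)$ is bounded and continuous from
$(0,\infty)$ to $L^p(\R^d)$, where $p=4/(2+n)\in(1,2)$. By weak lower semicontinuity the
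estimate therefore holds for all $t>0$.

Finally, the Gagliardo-Nirenberg inequality shows that $z(t)$ is bounded in $H^2(\R^d)$ for
$t\geq t_0>0$. If $d\leq3$, it is then bounded in $C^{0,1/2}(\R^d)$. By interpolation with the
continuity in $L^p(\R^d)$, the map $t\mapsto z(t)$ is continuous in the supremum norm. Hence
$z$, and with it $u$, is bounded and continuous on $[t_0,\infty)\times\R^d$. \qed

\begin{thebibliography}{99}

\bibitem{BeCr81} Ph.~B\'enilan, M.~G.~Crandall. Regularizing effects of homogeneous evolution
equations. In: \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981,
23--39.

\bibitem{BBD95} E.~Beretta, M.~Bertsch, R.~Dal Passo. Nonnegative solutions of a fourth-order
nonlinear degenerate parabolic equation. \emph{Arch. Ration. Mech. Anal.} 129 (1995), 175--200.

\bibitem{BeFr90} F.~Bernis, A.~Friedman. Higher order nonlinear degenerate parabolic equations.
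\emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{Bob99} S.~G.~Bobkov. Isoperimetric and analytic inequalities for log-concave
probability measures. \emph{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{Buk20} M.~Bukal. Well-posedness and convergence of a numerical scheme for the
corrected Derrida-Lebowitz-Speer-Spohn equation using the Hellinger distance.
arXiv:2001.02305 (2020).

\bibitem{CaSl09} J.~A.~Carrillo, D.~Slep\v cev. Example of a displacement convex functional of
first order. \emph{Calc. Var. Partial Differential Equations} 36 (2009), 547--564.

\bibitem{DGG98} R.~Dal Passo, H.~Garcke, G.~Gr\"un. On a fourth-order degenerate parabolic
equation: global entropy estimates, existence, and qualitative behavior of solutions.
\emph{SIAM J. Math. Anal.} 29 (1998), 321--342.

\bibitem{DeMc08} J.~Denzler, R.~J.~McCann. Nonlinear diffusion from a delocalized source:
affine self-similarity, time reversal, \& nonradial focusing geometries.
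\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 865--888.

\bibitem{DLSS91} B.~Derrida, J.~L.~Lebowitz, E.~R.~Speer, H.~Spohn. Fluctuations of a
stationary nonequilibrium interface. \emph{Phys. Rev. Lett.} 67 (1991), 165--168.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the Derrida-Lebowitz-Speer-Spohn
equation and quantum drift-diffusion models. \emph{Comm. Partial Differential Equations} 38
(2013), 2004--2047.

\bibitem{GKO08} L.~Giacomelli, H.~Kn\"upfer, F.~Otto. Smooth zero-contact-angle solutions to a
thin-film equation around the steady state. \emph{J. Differential Equations} 245 (2008),
1454--1506.

\bibitem{GST09} U.~Gianazza, G.~Savar\'e, G.~Toscani. The Wasserstein gradient flow of the
Fisher information and the quantum drift-diffusion equation.
\emph{Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

\bibitem{Joh15} D.~John. On uniqueness of weak solutions for the thin-film equation.
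\emph{J. Differential Equations} 259 (2015), 4122--4171.

\bibitem{JuMa06} A.~J\"ungel, D.~Matthes. An algorithmic construction of entropies in
higher-order nonlinear PDEs. \emph{Nonlinearity} 19 (2006), 633--659.

\bibitem{JuPi01} A.~J\"ungel, R.~Pinnau. A positivity-preserving numerical scheme for a
nonlinear fourth order parabolic system. \emph{SIAM J. Numer. Anal.} 39 (2001), 385--406.

\bibitem{LiVi95} P.-L.~Lions, C.~Villani. R\'egularit\'e optimale de racines carr\'ees.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 321 (1995), 1537--1541.

\bibitem{MMT18} M.~Majdoub, N.~Masmoudi, S.~Tayachi. Uniqueness for the thin-film equation with
a Dirac mass as initial data. \emph{Proc. Amer. Math. Soc.} 146 (2018), 2623--2635.

\bibitem{MMS09} D.~Matthes, R.~J.~McCann, G.~Savar\'e. A family of nonlinear fourth order
equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34 (2009),
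1352--1397.

\bibitem{MSS26} D.~Matthes, G.~Savar\'e, A.~Schlichting. Maximal monotonicity and contraction
semigroup for the quantum drift-diffusion (Derrida-Lebowitz-Speer-Spohn) equation.
arXiv:2608.16792 (2026).

\bibitem{McSe13} R.~J.~McCann, C.~Seis. The spectrum of a family of fourth-order equations near
the global attractor. arXiv:1311.6525 (2013).

\bibitem{Osb15} H.~Osberger. Long-time behaviour of a fully discrete Lagrangian scheme for a
family of fourth order. arXiv:1501.04800 (2015).

\bibitem{Sei18} C.~Seis. The thin-film equation close to self-similarity. \emph{Anal. PDE} 11
(2018), 1303--1342.

\end{thebibliography}

\end{document}
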